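# A short proof that weighted surface algebras are periodic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdmann and Skowroński proved that a weighted surface algebra is periodic of period 4 if and only if it is not a singular tetrahedral algebra. We give a short proof, valid over any field, that uses only textbook facts. It rests on four identities and two traces on the path algebra. We then derive their companion theorems on representation type and socle deformations.

## 1. Introduction

### The theorem

Let $K$ be a field. Paths are composed from left to right, modules are right modules, and $D=\operatorname{Hom}_K(-,K)$.

A *triangulation quiver* $(Q,f)$ is a finite connected quiver with at least three vertices and a permutation $f$ of its arrows, such that:

- exactly two arrows start and exactly two arrows end at each vertex;
- $s(f\alpha)=t(\alpha)$ for every arrow $\alpha$, and $f^3=1$.

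Let $\bar\alpha$ be the other arrow starting at $s(\alpha)$, and put $g\alpha=\overline{f\alpha}$. Then $g$ is a permutation, and
$$f^2\alpha=g^{-1}\bar\alpha .$$
Being connected and 2-regular, $Q$ is strongly connected. Hence $\langle f,g\rangle$ is transitive on arrows.

Choose integers $m_\alpha\ge1$ and parameters $c_\alpha\in K^*$, both constant on $g$-orbits. Let $q_\alpha$ be $m_\alpha$ times the length of the $g$-orbit of $\alpha$, and assume $q_\alpha\ge3$. Define the closed paths
$$T_\alpha=\alpha\cdot f\alpha\cdot f^2\alpha,\qquad B_\alpha=\alpha\cdot g\alpha\cdots g^{q_\alpha-1}\alpha ,$$
and let $A_\alpha$ be $B_\alpha$ without its last arrow. Put $\Lambda=KQ/I$, where $I$ is generated by all
$$r_\alpha=\alpha\cdot f\alpha-c_{\bar\alpha}A_{\bar\alpha},\qquad z_\alpha=\alpha\cdot f\alpha\cdot gf\alpha .$$
The *weighted surface algebras* of [ES] are the algebras $\Lambda$ for which $(Q,f)$ comes from a triangulated surface. We treat all triangulation quivers.

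We call $\Lambda$ *tetrahedral* if all $m_\alpha=1$ and $Q$ has six vertices, with $f$-cycles running through the vertices $(154)$, $(253)$, $(264)$, $(163)$. There are then four $g$-orbits, each of length 3. A tetrahedral algebra is *singular* if the product of its four parameters is 1.

**Theorem A** ([ES, Theorem 1.2], with the symmetry statement of Theorem 1.1). *The algebra $\Lambda$ is finite-dimensional and symmetric. The following are equivalent.*

1. *All simple $\Lambda$-modules are periodic of period 4.*
2. *$\Lambda$ is periodic of period 4 as a bimodule.*
3. *$\Lambda$ is not a singular tetrahedral algebra.*

### Previous work

Erdmann and Skowroński [ES] work over an algebraically closed field. They first resolve the simple modules. They then construct all four maps of the bimodule resolution, using theorems of Happel and of Green–Snashall–Solberg. The tetrahedral algebras need separate arguments, involving tubular algebras, coverings and Auslander–Reiten components. The socle deformations need a second, longer computation. In [ES2] they extend the theorem to allow $q_\alpha=2$. I know no other proofs of the full equivalence.

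There are more conceptual proofs of weaker statements.

- Ladkani [L1, L2, L3] showed that, outside the exceptional cases, the $z_\alpha$ are redundant in the completed path algebra and $\Lambda$ is a symmetric Jacobian algebra of a hyperpotential. He deduced periodicity of *modules* using 2-Calabi–Yau categories. See also [V].
- Herschend and Iyama [HI, Theorem 3.7] resolve the simple modules of a self-injective Jacobian algebra by a duality argument.
- Bobiński–Schröer [BS, Proposition 5.3] and Bobiński–Hartung–Schröer [BHS] obtain *twisted* 4-periodicity for self-injective generalized Jacobian algebras.

Periodicity of the simple modules does not imply bimodule periodicity. Enomoto's counterexample [En] is itself a deformation of a weighted surface algebra.

### What is new

The contribution is the proof, which makes three simplifications.

- The symmetrizing form is defined on $KQ$, where it is easily seen to kill $I$. One Gram matrix then gives both a basis and symmetry.
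- Both directions of the equivalence are read off from the space of minimal relations, where a single scalar decides the matter. No completion and no representation theory of tetrahedral algebras is needed.
- Only the standard beginning of the bimodule resolution is constructed. The second syzygy is shown to be self-dual, and this supplies the rest. Periodicity of the simple modules becomes a consequence.

The rewriting in Lemma 3 is Ladkani's idea [L1]. Proposition 4 adapts the known self-duality of the complex of a potential [Bo, Gi, HI]. Both are proved here in full.

Sections 2–6 prove Theorem A and quote no research results. Sections 7 and 8 prove the other two main theorems of [ES]. Section 7 quotes classical results on tame algebras, as [ES] does.

## 2. Four identities

Let $J$ be the arrow ideal of $KQ$, and put $N=JI+IJ$.

Two consecutive arrows of a path form either an *$f$-step* $\alpha\cdot f\alpha$ or a *$g$-step* $\alpha\cdot g\alpha$. A path with steps of only one kind is an *$f$-path* or a *$g$-path*. Any other path is *mixed*. A mixed path contains some $z_\alpha$ or some
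$$y_\alpha=\alpha\cdot g\alpha\cdot fg\alpha .$$

There are four ways to multiply a relation $r_\beta$ by an arrow:

$$\alpha\cdot r_{f\alpha}=T_\alpha-c_\alpha B_\alpha, \tag{1}$$
$$r_\alpha\cdot f^2\alpha=T_\alpha-c_{\bar\alpha}B_{\bar\alpha}, \tag{2}$$
$$\alpha\cdot r_{g\alpha}=y_\alpha-c_{f\alpha}\,z_\alpha v, \tag{3}$$
$$r_\alpha\cdot gf\alpha=z_\alpha-c_{\bar\alpha}\,u\,y_{g^{-3}\bar\alpha}. \tag{4}$$

Here $v$ and $u$ are paths of lengths $q_{f\alpha}-3$ and $q_{\bar\alpha}-3$. For (4), note that $A_{\bar\alpha}$ ends in $g^{-3}\bar\alpha\cdot g^{-2}\bar\alpha$. Its $g$-continuation is $f^2\alpha$, so appending $gf\alpha$ is an $f$-step.

## 3. Symmetry

A *trace* on $KQ$ is a linear form $\phi$ with $\phi(xx')=\phi(x'x)$. Equivalently, it is a function on paths that is supported on closed paths and invariant under rotation. Rotation sends $T_\alpha$ to $T_{f\alpha}$ and $B_\alpha$ to $B_{g\alpha}$. So we obtain two traces by setting
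$$\lambda(T_\alpha)=1,\quad \lambda(B_\alpha)=c_\alpha^{-1},\qquad\qquad w(T_\alpha)=1,\quad w(B_\alpha)=-c_\alpha,$$
with value zero on all other paths. The first gives symmetry, and the second will give periodicity.

By (1) and (2), if $\alpha$ starts at $i$, then in $\Lambda$
$$\omega_i:=T_\alpha=c_\alpha B_\alpha=c_{\bar\alpha}B_{\bar\alpha}=T_{\bar\alpha}. \tag{5}$$
Call a path *short* if it is an initial subpath of some $A_\alpha$ and has positive length. Let $\mathcal B$ consist of the vertex idempotents $e_i$, the $\omega_i$, and the short paths.

**Proposition 1.** *The ideal $I$ is admissible, $\mathcal B$ is a basis of $\Lambda$, and $\lambda$ induces a symmetrizing form on $\Lambda$. In particular, $\dim e_{s(\alpha)}\Lambda=q_\alpha+q_{\bar\alpha}$.*

*Proof.* **Spanning.** By (3), $y_\alpha\in I$, so all mixed paths vanish in $\Lambda$. For each arrow $\alpha$ starting at $i$, the path $T_{\bar\alpha}\alpha$ is mixed. Hence $\omega_iJ=0$. By (5), any path that properly extends some $T_\alpha$ or $B_\alpha$ vanishes. The relations $r_\alpha$ turn $f$-paths of length 2 into multiples of short paths. So $I$ is admissible and $\mathcal B$ spans $\Lambda$.

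**The trace $\lambda$ kills $I$.** As $\lambda$ is a trace, it suffices to show $\lambda(z_\alpha p)=\lambda(r_\alpha p)=0$ for all paths $p$. The first holds because $\lambda$ kills mixed paths. For the second, $\lambda$ kills both terms of $r_\alpha p$ unless $p=f^2\alpha$. In that case (2) gives the value $1-1=0$.

**The Gram matrix.** Consider $\lambda(pp')$ for $p,p'\in\mathcal B$. The elements $e_i$ and $\omega_i$ pair nontrivially with each other and with nothing else. If $p$ and $p'$ are short, then $pp'$ has at most one $f$-step, so it is not a $T_\alpha$. Thus $\lambda(pp')\ne0$ exactly when $pp'$ is some $B_\alpha$, and for each $p$ there is exactly one such $p'$.

The Gram matrix therefore has exactly one nonzero entry in each row and column. So $\mathcal B$ is linearly independent and the form is nondegenerate. ∎

## 4. Minimal relations

Put $c'_\beta=c_\beta$ if $q_\beta=3$, and $c'_\beta=0$ otherwise. For a vertex $i$ with outgoing arrows $\alpha,\bar\alpha$, put
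$$\pi_i=c'_\alpha\,c'_{\bar\alpha}\,c'_{f\alpha}\,c'_{f\bar\alpha}.$$

**Lemma 2.** *If $\Lambda$ is not tetrahedral, every $\pi_i$ is zero. If $\Lambda$ is tetrahedral, every $\pi_i$ is the product of the four parameters.*

*Proof.* Suppose $\pi_i\ne0$. Then $g^2\alpha=g^{-1}\alpha=f^2\bar\alpha$, and applying the bar gives $fg\alpha=gf\bar\alpha$. The four arrows defining $\pi_{t(\alpha)}$ are therefore
$$g\alpha,\qquad f^2\alpha=g^{-1}\bar\alpha,\qquad f\alpha,\qquad fg\alpha=gf\bar\alpha .$$
They give the same list of $g$-orbits as $\alpha,\bar\alpha,f\alpha,f\bar\alpha$. By strong connectivity, every vertex gives this list. So the list contains every $g$-orbit, and all $q_\beta$ equal 3.

Consequently the alternating group $\mathfrak A_4=\langle f,g\mid f^3=g^3=(gf^{-1})^2=1\rangle$ acts transitively on the arrows. Its involutions are conjugate to the bar map $gf^{-1}$, so they fix no arrow. Stabilizers thus have order 1 or 3. There are at least six arrows, so the action is regular.

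The action determines $(Q,f)$, because the vertices are the pairs $\{\alpha,\bar\alpha\}$ and $t(\alpha)=s(f\alpha)$. So only one triangulation quiver can occur. The tetrahedral one does occur, and the list above consists of its four $g$-orbits. ∎

**Lemma 3.** *If $\Lambda$ is not singular tetrahedral, then all mixed paths lie in $N$, and the $r_\alpha$ span $I/N$. If $\Lambda$ is singular tetrahedral, then $\dim e_iI/e_iN\ge3$ for every vertex $i$.*

*Proof.* The $y_\beta$ and $z_\beta$ lie in $I$, so their products with arrows lie in $N$. Modulo $N$, identities (3) and (4) thus read
$$y_\alpha\equiv c'_{f\alpha}z_\alpha,\qquad z_\alpha\equiv c'_{\bar\alpha}y_{\bar\alpha}.$$
Using each twice gives $z_\alpha\equiv\pi_i z_\alpha$, where $i=s(\alpha)$. The first assertion now follows from Lemma 2.

In the singular case, $I$ and $N$ are graded by path length, and $N$ starts in degree 3. The degree 3 part of $e_iN$ is spanned by the eight elements (1)–(4) for $\alpha$ and $\bar\alpha$. Define a linear form by
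$$z_\alpha\mapsto1,\quad y_\alpha\mapsto c_{f\alpha},\quad z_{\bar\alpha}\mapsto c_\alpha c_{f\alpha},\quad y_{\bar\alpha}\mapsto c_{f\bar\alpha}c_\alpha c_{f\alpha},$$
and by zero on all other paths. Since $\pi_i=1$, it kills all eight elements. So $z_\alpha\notin N$, and $r_\alpha,r_{\bar\alpha},z_\alpha$ are linearly independent modulo $N$. ∎

## 5. Half a resolution suffices

For a finitely supported trace $w$ on $KQ$, put
$$\partial_\alpha w=\sum_{\text{paths }p}w(\alpha p)\,p\ \in\ e_{t(\alpha)}KQ\,e_{s(\alpha)} .$$
For the trace $w$ of Section 3 we have $\partial_\alpha w=r_{f\alpha}$, in every characteristic.

**Proposition 4.** *Let $R=KQ/L$, with $L$ admissible, have a symmetrizing form $\lambda$. Let $w$ be a finitely supported trace on $KQ$ such that the $\partial_\alpha w$ lie in $L$ and span $L/(JL+LJ)$. Then there is an exact sequence of $R$-bimodules*
$$0\to R\to DP_0\to DP_1\to P_1\to P_0\to R\to0$$
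*whose four middle terms are projective.*

*Proof.* **The standard half.** Let $E=\bigoplus_i Ke_i$, and put
$$P_0=R\otimes_ER,\qquad P_1=\bigoplus_\alpha Re_{s(\alpha)}\otimes e_{t(\alpha)}R,\qquad P_2=\bigoplus_\alpha Re_{t(\alpha)}\otimes e_{s(\alpha)}R .$$
Write $[\alpha]$ and $[\alpha]^*$ for the generators of $P_1$ and $P_2$. Define a bimodule map $d:P_1\to P_0$ and a linear map $\Delta:KQ\to P_1$ by
$$d[\alpha]=\alpha\otimes1-1\otimes\alpha,\qquad \Delta(p)=\sum_{p=u\alpha v}u[\alpha]v .$$
Then $d\Delta(x)=x\otimes1-1\otimes x$. Hence $\operatorname{Im}d$ is the kernel of the multiplication map $P_0\to R$.

Since $\Delta$ is a derivation, it restricts to a bimodule map on $L$. Its image $M=\Delta(L)$ lies in $\ker d$. The map $P_0\to P_1/M$ given by $x\otimes b\mapsto\Delta(x)b$ is well defined, and it sends $d(a[\alpha]b)$ to the class of $a[\alpha]b$. So $\ker d=M$, and
$$0\to M\to P_1\to P_0\to R\to0 \tag{6}$$
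is exact. By the hypothesis and Nakayama's lemma, $M$ is the image of the bimodule map
$$H:P_2\to P_1,\qquad H[\beta]^*=\Delta(\partial_\beta w)=\sum_{u,\alpha,v}w(\beta u\alpha v)\,u[\alpha]v .$$

**Self-duality of $M$.** The formula
$$\langle a\otimes b,\ a'\otimes b'\rangle=\lambda(ba')\,\lambda(b'a)$$
pairs $Re_j\otimes e_iR$ perfectly with $Re_i\otimes e_jR$. It satisfies $\langle x\xi x',\eta\rangle=\langle\xi,x'\eta x\rangle$. So $DP_0$ and $DP_1$ are projective, and we obtain a perfect pairing of $P_2$ with $P_1$, summand by summand.

For $\xi=a[\alpha]^*b$ and $\xi'=a'[\beta]^*b'$, we have
$$\langle\xi,H\xi'\rangle=\sum_{u,v}w(\beta u\alpha v)\,\lambda(uba')\,\lambda(vb'a).$$
Since $w(\beta u\alpha v)=w(\alpha v\beta u)$, exchanging $u$ and $v$ shows that this is symmetric in $\xi$ and $\xi'$. The radical of this symmetric form is $\ker H$. It therefore induces a nondegenerate form on $P_2/\ker H\cong M$, with the same rule for moving $x$ and $x'$. Thus $M\cong DM$ as bimodules.

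Also $DR\cong R$. So the dual of (6) is an exact sequence $0\to R\to DP_0\to DP_1\to M\to0$. Splice it with (6). ∎

## 6. Proof of Theorem A

Symmetry is Proposition 1. Let $S_i$ be the simple module at the vertex $i$, whose outgoing arrows are $\alpha,\bar\alpha$. The projective cover of $\Omega S_i=e_iJ/e_iI$ is $e_iJ/e_iJI\cong e_{t(\alpha)}\Lambda\oplus e_{t(\bar\alpha)}\Lambda$. Together with Proposition 1, this gives
$$\Omega^2S_i\cong e_iI/e_iJI,\qquad \dim\Omega^2S_i=q_{f\alpha}+q_{f\bar\alpha}+1 . \tag{7}$$
In particular, $\Omega^2S_i\not\cong S_i$.

A projective bimodule resolution of $\Lambda$ splits as a complex of left modules, so it stays exact under $S_i\otimes_\Lambda-$. Hence $\Omega^n_{\Lambda^e}\Lambda\cong\Lambda$ implies $\Omega^nS_i\cong S_i$.

**2 ⇒ 1.** We have $\Omega^4S_i\cong S_i$ and $\Omega^2S_i\not\cong S_i$, so the period is 4.

**3 ⇒ 2.** By Lemma 3, the elements $\partial_\alpha w=r_{f\alpha}$ span $I/N$. By Proposition 4, $\Lambda$ is the direct sum of $\Omega^4_{\Lambda^e}\Lambda$ and a projective bimodule. As $\Lambda$ is connected and not semisimple, it is an indecomposable nonprojective bimodule. So $\Omega^4_{\Lambda^e}\Lambda\cong\Lambda$. The period does not divide 2, because $\Omega^2S_i\not\cong S_i$.

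**1 ⇒ 3.** We have $\Omega^2S_i\cong\Omega^{-2}S_i$. The latter is a quotient of the second term of the minimal injective resolution of $S_i$. That term has two indecomposable summands, one for each arrow ending at $i$, and both are projective. So the top of $\Omega^2S_i$ has dimension at most 2. By (7), this top is $e_iI/e_iN$. By Lemma 3, $\Lambda$ is not singular tetrahedral. ∎

## 7. Representation type

From now on $K$ is algebraically closed.

**Theorem B** ([ES, Theorem 1.1]). *The algebra $\Lambda$ is tame and representation-infinite. It has polynomial growth if and only if it is a nonsingular tetrahedral algebra.*

We follow the strategy of [ES, L3] and use these classical results.

- **(a)** String algebras are tame. Bands, taken up to rotation and inversion, give disjoint one-parameter families of indecomposables in every dimension divisible by their length [BR]. Clannish algebras are tame [CB].
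- **(b)** An algebra that degenerates to a tame algebra is tame [Ge].
- **(c)** Let $C$ be obtained from the path algebra of the alternately oriented square $\widetilde{\mathbb A}_3$ by one-point extensions with two simple homogeneous regular modules $X,X'$. If $X\not\cong X'$, then $C$ is tubular [Ri], and $C\ltimes DC$ is tame of polynomial growth [NeS]. If $X\cong X'$, then $C$ is not of polynomial growth [NoS, §3].

*Proof.* The socle of $\Lambda$ is spanned by the $\omega_i$. Every nonprojective indecomposable $\Lambda$-module is a module over $\bar\Lambda=\Lambda/\operatorname{soc}\Lambda$. Suppose first that $\Lambda$ is not tetrahedral. By Lemma 2, some $q_\alpha$ is at least 4.

**Tameness.** Put $\deg\alpha=1/q_\alpha$. Then all $\deg B_\alpha=1$ and all $\deg T_\alpha\le1$, with strict inequality somewhere. The set $Y=\{\alpha:\deg T_\alpha=1\}$ is proper and $f$-stable. If it is nonempty, transitivity gives $\alpha\in Y$ with $g\alpha\notin Y$. Moving a small rational amount of degree from $\alpha$ to $g\alpha$ preserves all these conditions and shrinks $Y$. Repeating this and clearing denominators, we obtain integer degrees with $\deg T_\alpha<\deg B_\beta$ for all $\alpha,\beta$.

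The $e_i$ and the short paths form a basis of $\bar\Lambda$. They multiply as in the string algebra $KQ/(\alpha\cdot f\alpha,\ B_\alpha)_\alpha$, except that $\alpha\cdot f\alpha=c_{\bar\alpha}A_{\bar\alpha}$. For $\tau\in K^*$, pass to the basis $\tau^{-\deg p}p$. This multiplies each exceptional structure constant by $\tau^{\deg B_{\bar\alpha}-\deg T_\alpha}$ and fixes the others. Letting $\tau\to0$ degenerates $\bar\Lambda$ to the string algebra. So $\Lambda$ is tame by (a) and (b).

**Growth.** The string algebra $KQ/(\alpha\cdot f\alpha,\ A_\alpha)_\alpha$ is a quotient of $\Lambda$. Let $\beta^\circ$ be the other arrow ending at $t(\beta)$, and put $h\beta=\overline{\beta^\circ}$. The strings
$$\beta\,(\beta^\circ)^{-1}\qquad\text{and}\qquad \beta\cdot g\beta\cdots g^{q_\beta-3}\beta\cdot\big((g^{-3}\beta)^\circ\big)^{-1}$$
can be continued by the arrows $h\beta$ and $hg^{-3}\beta$, respectively.

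Choose $\alpha$ with $q_\alpha\ge4$, and follow its cycles under the permutations $h$ and $hg^{-3}$. This gives two closed strings that begin with $\alpha$, end with $\bar\alpha^{-1}$, and differ in their second letter. Replace them by powers of a common length $\ell$. Their $2^k$ products with $k$ factors are distinct powers of bands, and at most $2k\ell$ of them come from any one band. By (a), $\Lambda$ is representation-infinite and not of polynomial growth.

**Tetrahedral algebras.** The quiver has three layers, $\{5,6\}\to\{3,4\}\to\{1,2\}\to\{5,6\}$, with one arrow from each vertex to each vertex of the next layer. Give the arrows leaving $\{1,2\}$ degree 1 and all others degree 0. Then $\Lambda$ lives in degrees 0 and 1, and $\lambda$ is supported in degree 1. So $\Lambda\cong C\ltimes DC$, where $C$ is the degree 0 part.

Write paths as vertex sequences, and number the parameters $c_1,\dots,c_4$ suitably. The relations of $C$ are
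$$541=c_1\cdot531,\quad 532=c_2\cdot542,\quad 631=c_3\cdot641,\quad 642=c_4\cdot632 .$$
So $C$ is as in (c), and in particular it is representation-infinite. The modules $X,X'$ have $K$ at each vertex of the square. The alternating products of their four maps are $(c_1c_2)^{-1}$ and $c_3c_4$. Thus $X\cong X'$ exactly in the singular case, and (c) proves everything except tameness in that case.

In the singular case, rescaling an arrow of the square shows that $C$, and hence $\Lambda$, does not depend on the parameters up to isomorphism. Take them all equal to $-1$. For $k\in\mathbb Z/3$, let $a_k$ be the sum of the arrows leaving layer $k$, and let $\varepsilon_k$ be one of that layer's two vertex idempotents. Regard each layer as a single vertex. Then $\bar\Lambda$ has the presentation
$$\varepsilon_k^2=\varepsilon_k,\qquad a_ka_{k+1}=0,\qquad a_k\varepsilon_{k+1}a_{k+1}\varepsilon_{k+2}a_{k+2}=0 .$$
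This algebra is clannish, hence tame. ∎

## 8. Socle deformations

A *border loop* is an arrow $\alpha$ with $f\alpha=\alpha$. Border loops correspond to boundary edges of the surface. Choose scalars $b_\alpha$ that vanish unless $\alpha$ is a border loop. Put $\Lambda_b=KQ/I_b$, where $I_b$ is generated by the $z_\alpha$ and the $r_\alpha-b_\alpha B_{\bar\alpha}$.

**Proposition 5.** *If $Q$ has a border loop, then $\Lambda_b$ is symmetric with basis $\mathcal B$, has socle quotient $\bar\Lambda$, and is periodic of period 4.*

*Proof.* Put $N_b=JI_b+I_bJ$. As in (3), every $y_\alpha$ lies in $I_b$. So mixed paths of length at least 4 lie in $N_b$.

Let $\alpha$ be a border loop. Then $c_{\bar\alpha}=c_\alpha$, and $B_{\bar\alpha}\alpha$ is mixed. Multiplying its relation on the right by $\alpha$ gives $\alpha^3\equiv c_\alpha B_{\bar\alpha}$ modulo $N_b$, and hence $\alpha^4\in N_b$. The other products of $\alpha^3$ with an arrow are mixed. So $JB_{\bar\alpha}+B_{\bar\alpha}J\subseteq N_b$. This holds for every $b$, including $b=0$, and therefore $N_b=N$.

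Since $Q$ has a loop, $\Lambda$ is not tetrahedral. By Lemma 3, $I_b/N$ is spanned by the elements $r_\alpha-b_\alpha c_\alpha^{-1}T_\alpha$. Modify the two traces at each border loop by
$$\lambda(\alpha^2)=b_\alpha/c_\alpha,\qquad w(\alpha^4)=-b_\alpha/c_\alpha .$$
These spanning elements are now the $\partial_\beta w$. The new $\lambda$ kills them, and it kills $N\subseteq I\cap J^3$. So it kills $I_b$.

The spanning argument of Proposition 1 still applies. The Gram matrix only gains diagonal entries at border loops $\alpha$, and the row of $A_{\bar\alpha}$ clears such an entry. So $\Lambda_b$ is symmetric with basis $\mathcal B$, and its socle quotient is $\bar\Lambda$. Proposition 4 and the dimension in (7) give period 4, as in Section 6. ∎

**Theorem C** ([ES, Theorem 1.4]). *Let $\Lambda'$ be a basic indecomposable symmetric algebra with $\Lambda'/\operatorname{soc}\Lambda'\cong\bar\Lambda$ and $\Lambda'\not\cong\Lambda$. Then $Q$ has a border loop, $\operatorname{char}K=2$, and $\Lambda'\cong\Lambda_b$ for some $b$. Moreover, $\Lambda'$ is periodic of period 4, is tame of non-polynomial growth, and has singular Cartan matrix.*

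*Proof.* **Lifting.** Lift $KQ\to\bar\Lambda$ to a homomorphism $KQ\to\Lambda'$. Each $\operatorname{soc}(e_i\Lambda')$ is a line in $e_i(\operatorname{rad}^2\Lambda')e_i$. So the lift is onto, and $\dim\Lambda'=\dim\Lambda$. The lift sends $I$ into the socle and $N$ to zero.

If $\Lambda$ were tetrahedral, no $r_\alpha$ or $z_\alpha$ would involve closed paths. They would all vanish in $\Lambda'$, giving $\Lambda'\cong\Lambda$. So $\Lambda$ is not tetrahedral.

By Lemma 3, mixed paths vanish in $\Lambda'$, and (5) holds there. The path $A_\alpha$ is not in the socle, and its only unmixed extension by an arrow on the right is $B_\alpha$. So $\omega_i\neq0$ in $\Lambda'$. Hence $r_\beta=\kappa_\beta\omega_{s(\beta)}$ in $\Lambda'$, where the scalar $\kappa_\beta$ vanishes unless $f^2\beta$ is a loop.

**Normalizing.** Let $\alpha$ be a loop, and put $\beta=f\alpha$ and $\gamma=f^2\alpha$. Replace the generator $\beta$ of $\Lambda'$ by $\beta-\theta\alpha\beta$, with $\theta\in K$. A path of length at least 2 changes by multiples of longer paths containing the $f$-step $\alpha\beta$. These vanish unless they are $f$-paths of length 3. So only $\beta\gamma$ and $\gamma\beta$ can change.

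- Suppose $\beta\ne\alpha$. Then $\beta\gamma$ changes by $-\theta\omega_{s(\beta)}$. The $g$-path $\gamma\beta$ is not a term of any relation. Otherwise $q_\gamma=3$, so $g\beta$ would be a loop, and $s(\beta),t(\beta)$ would be the only vertices. Thus $\theta=\kappa_\beta$ makes $r_\beta$ vanish and changes no other relation.
- Suppose $\beta=\alpha$. Then $\alpha^2$ changes by $-2\theta\omega_{s(\alpha)}$. So we can make $r_\alpha$ vanish if $\operatorname{char}K\ne2$.

After these changes, $\kappa_\beta$ can be nonzero only for border loops in characteristic 2. Some $\kappa_\beta$ is nonzero, since $\Lambda'\not\cong\Lambda$. Thus $\Lambda'$ is a quotient of some $\Lambda_b$, and it equals $\Lambda_b$ by dimension. Proposition 5 gives periodicity. Theorem B gives the representation type, since the socle quotients agree.

**The Cartan matrix.** For a $g$-orbit $O$, let $v_O(i)$ be the number of its arrows starting at $i$. Counting $\mathcal B$ shows that the Cartan matrix is $\sum_O m_Ov_Ov_O^{\mathsf T}$. Its rank is at most the number $o$ of $g$-orbits.

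Let $Q$ have $n\ge3$ vertices and $k\ge1$ border loops, so that $f$ has $(2n+2k)/3$ orbits. Gluing a disc to $Q$ along every $f$-cycle and every $g$-cycle gives a connected closed surface. Its Euler characteristic is $n-2n+(2n+2k)/3+o\le2$. Hence $o\le2+(n-2k)/3<n$, and the Cartan matrix is singular. ∎

## References

- [BHS] G. Bobiński, C. Hartung, J. Schröer, *E-symmetric algebras II*, arXiv:2611.13889.
- [BS] G. Bobiński, J. Schröer, *E-symmetric algebras I*, arXiv:2610.17070.
- [Bo] R. Bocklandt, *Graded Calabi Yau algebras of dimension 3*, J. Pure Appl. Algebra 212 (2008).
- [BR] M. C. R. Butler, C. M. Ringel, *Auslander–Reiten sequences with few middle terms and applications to string algebras*, Comm. Algebra 15 (1987).
- [CB] W. Crawley-Boevey, *Functorial filtrations II: clans and the Gelfand problem*, J. London Math. Soc. 40 (1989).
- [En] H. Enomoto, *A counterexample to the periodicity conjecture for finite-dimensional algebras*, arXiv:2609.09732.
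- [ES] K. Erdmann, A. Skowroński, *Weighted surface algebras*, J. Algebra 505 (2018); arXiv:1703.02346.
- [ES2] K. Erdmann, A. Skowroński, *Weighted surface algebras: general version*, arXiv:1902.04063.
- [Ge] C. Geiss, *On degenerations of tame and wild algebras*, Arch. Math. 64 (1995).
- [Gi] V. Ginzburg, *Calabi–Yau algebras*, arXiv:math/0612139.
- [HI] M. Herschend, O. Iyama, *Selfinjective quivers with potential and 2-representation-finite algebras*, Compos. Math. 147 (2011); arXiv:1006.1917.
- [L1] S. Ladkani, *On Jacobian algebras from closed surfaces*, arXiv:1207.3778.
- [L2] S. Ladkani, *Algebras of quasi-quaternion type*, arXiv:1404.6834.
- [L3] S. Ladkani, *From groups to clusters*, arXiv:1608.00321.
- [NeS] J. Nehring, A. Skowroński, *Polynomial growth trivial extensions of simply connected algebras*, Fund. Math. 132 (1989).
- [NoS] R. Nörenberg, A. Skowroński, *Tame minimal non-polynomial growth simply connected algebras*, Colloq. Math. 73 (1997).
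- [Ri] C. M. Ringel, *Tame Algebras and Integral Quadratic Forms*, Lecture Notes in Math. 1099, Springer, 1984.
- [V] Y. Valdivieso-Díaz, *Jacobian algebras with periodic module category and exponential growth*, arXiv:1309.2708.
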